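\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Exact structure of characteristic Lyapunov vectors in a solvable model of
spatiotemporal chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of extended chaotic systems indicate that the surfaces associated with
characteristic Lyapunov vectors (LVs) beyond the first have a universal structure factor
$k^{-\gamma}$, with $\gamma\approx1.15$--$1.2$. We solve this problem for a lattice of
locally coupled random multipliers, at any noise strength, in the limit of many components
per cell. The LV surface obeys a Poisson equation in space-time whose charges are the
degrees of a uniform spanning tree. We obtain its height correlations in closed form for
every system size. The structure factor behaves as $k^{-1}\ln(1/k)$, the squared width
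grows as $\ln^2L$, and the dynamic exponent is $1$. Thus $\gamma=1$ in this model, while
the logarithm produces effective exponents of the size reported in the literature.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}
The instabilities of a system with spatiotemporal chaos (STC) are described by its Lyapunov
exponents (LEs) and by the directions that grow at those rates, known as characteristic or
covariant Lyapunov vectors (LVs)~\cite{oseledec,eckmann,algorithms}. Their spatial
structure is best seen after taking a logarithm, which turns each vector into a rough
surface. For the first LV this surface generically shows Kardar-Parisi-Zhang (KPZ)
scaling, with a structure factor $k^{-2}$~\cite{kpz,pik98}.

The other vectors are less well understood. Szendro {\em et al.}~\cite{szendro07} observed
that their structure factor crosses over at long wavelengths to $k^{-\gamma}$, with
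$\gamma\approx1.2$ and a dynamic exponent $z=1$. Paz\'o, Szendro, L\'opez, and
Rodr\'{\i}guez~\cite{pazo08} measured $\gamma\approx1.15$--$1.2$ in three very different
systems, one of them a linear stochastic equation, and argued that this behavior is
universal. They left open the problem of writing a usable stochastic equation for the
$n$th surface. It was later found that the diffusion coefficient of finite-time LEs in the
bulk of the spectrum decays with the system size with an exponent somewhat smaller than
$1$~\cite{kuptsov11}, and this was related to a positive roughness exponent of the
LVs~\cite{pazo13}. These values all come from simulations, as do recent results on LV
power spectra~\cite{raj26}. To our knowledge $\gamma$ has not been derived for any model
of this class.

Disordered systems suggest another reading of an exponent slightly above $1$.
Renormalization-group calculations predict a variance $\ln^2r$ for crystal surfaces on a
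random substrate~\cite{toner}, in agreement with ground states computed by network-flow
methods~\cite{flows}. They make a similar prediction for the logarithm of zero-energy wave
functions in two-dimensional chiral models~\cite{gade}.

In this paper we show that characteristic LVs can behave in the same way. We introduce a
stochastic model of tangent dynamics with $2d$ components per cell, and prove that
throughout the bulk of its spectrum
\begin{equation}
\lim_{L\to\infty}\lim_{d\to\infty}S_n(k)=\frac{\Lambda^2}{4\sin(k/2)}
\left[\sigma^2+\frac1{4\pi}\ln\frac{2}{\sin(k/2)}\right],\qquad 0<k\le\pi .
\label{main}
\end{equation}
The constant $\Lambda$ sets the slope of the Lyapunov spectrum, and the distribution of
the on-site noise enters only through the constant $\sigma^2$. The derivation has three
steps. First, for every $d$ and $n$, we map the $n$th LV exactly onto a ground-state
problem for $n$ directed lines. Second, for large $d$ we reduce that problem to a linear
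stochastic equation. Third, we solve the equation for the space-time correlations, of
which Eq.~(\ref{main}) is a special case. The exchange of limits is justified in the
Appendix.

\section{Model of spatiotemporal chaos}
\label{sec_model}
As in Refs.~\cite{pik98,pazo08}, we model the evolution of infinitesimal perturbations
directly, replacing the chaotic fluctuations of the Jacobian by noise.

\subsection{Coupled lattice}
We take a ring of $L\ge2$ cells, displaced by half a lattice spacing at each time step.
The cell $v=(x,t)$ sends a {\em link} to each of the cells $(x\pm\frac12,t+1)$. The links
form a tilted square lattice on a cylinder, with $2L$ links in the {\em layer} between two
consecutive times. A link $e$ goes from $e^-$ to $e^+$ and carries $d$ {\em modes}
$a=(e,j)$, $j=1,\dots,d$, with complex amplitudes $\phi_a$. The tangent space has
dimension $N=2Ld$.

Let $\bm\phi(v)\in\mathbb C^{2d}$ collect the amplitudes that leave $v$. Each amplitude is
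multiplied by a random factor along its link, and the cell that it reaches then mixes its
$2d$ inputs:
\begin{equation}
\bm\phi(v)=\mathbf B_v^{-1}\mathbf C_v\,
\big(e^{-\Lambda\xi_a}\phi_a\big)_{a\ \mathrm{entering}\ v}.
\label{model}
\end{equation}
The $2d\times2d$ matrices $\mathbf B_v$ and $\mathbf C_v$ have independent standard
complex Gaussian entries, and $\Lambda>0$ is arbitrary.

\subsection{Multiplicative noise}
The local contraction rates form a noisy ladder,
\begin{equation}
\xi_{e,j}=j-\tfrac12+\zeta_{e,j}-\alpha_e,\qquad
\alpha_e=\beta_{\mathrm{left}(e)}-\beta_{\mathrm{right}(e)} .
\label{rates}
\end{equation}
The sequences $(\zeta_{e,j})_{j\in\mathbb Z}$ are independent copies, one for each link,
of an arbitrary bounded stationary sequence. For instance, $\zeta$ may be independent from
mode to mode, common to the modes of a link, or zero. Adding a constant to it shifts all
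LEs. The variables $\beta$ are independent and uniform in $[0,1]$. They sit on the
plaquettes of the lattice, and Eq.~(\ref{rates}) involves the two plaquettes adjacent to
$e$. The three families $\zeta$, $\beta$, and $(\mathbf B,\mathbf C)$ are independent. The
noise is therefore homogeneous, and its correlations extend over one plaquette only.

We write $\nabla f_e=f_{e^+}-f_{e^-}$ for a function on cells. The adjoint $\nabla^*$
gives the inflow minus the outflow at a cell, and $\Delta=\nabla^*\nabla$ is the
(nonnegative) space-time Laplacian. Note that $\nabla^*\alpha=0$.

\section{Lyapunov vectors}
\label{sec_lvs}

\subsection{Characteristic Lyapunov vectors}
The one-step propagators are stationary and ergodic, and the logarithms of their norms and
of the norms of their inverses are integrable. Oseledec's theorem~\cite{oseledec} thus
gives LEs $\lambda_1\ge\dots\ge\lambda_N$. If $\lambda_n$ is simple there is a solution
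$\bm g_n$ of Eq.~(\ref{model}), unique up to a factor, with exponent $\lambda_n$ in both
the past and the future. Its surface is
\begin{equation}
h_n(x,t)=\ln\|\bm g_n(x,t)\|,
\end{equation}
where the norm is taken over the components of one cell.

We approach $\bm g_n$ through a boundary value problem on $-T\le t\le T$. We merge the
cells at $t=-T$ into a vertex $v_-$ and those at $t=T$ into a vertex $v_+$, and call the
resulting planar graph $G$. We impose $N-n$ homogeneous linear conditions on the
amplitudes leaving $v_-$, and $n-1$ on the multiplied amplitudes entering $v_+$, all with
independent complex Gaussian coefficients.

These conditions select uniformly random subspaces of dimensions $n$ and $N-n+1$. With
probability one they leave a single solution up to a factor, and none of its amplitudes
vanishes. If $\lambda_n$ is simple, the first subspace, propagated forward, converges in
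probability as $T\to\infty$ to the span of the $n$ fastest directions. The second,
propagated backward, converges to the span of the $N-n+1$ slowest. Hence the solution
converges to $\bm g_n$. This convergence of generic subspaces is the basis of the usual
algorithms~\cite{algorithms,noethen}.

\subsection{Distribution of the amplitudes}
\label{sec_amp}
In this subsection the rates $\xi_a$ are fixed and arbitrary. Set $w_{va}=1$ if $a$ leaves
$v$, $w_{va}=e^{-2\Lambda\xi_a}$ if $a$ enters $v$, and $w_{va}=0$ otherwise. After
multiplying Eq.~(\ref{model}) by $\mathbf B_v$, every vertex imposes $c_v$ equations
\begin{equation}
\sum_a\chi_a\sqrt{w_{va}}\,\phi_a=0,
\label{constraint}
\end{equation}
each with its own independent standard complex Gaussians $\chi_a$. Here $c_v=2d$ in the
interior, $c_{v_-}=N-n$, and $c_{v_+}=n-1$. There is one equation fewer than there are
modes. We fix one amplitude to be $1$ and define
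\begin{equation}
u_a=\ln|\phi_a|^2,\qquad Z_v=\sum_aw_{va}e^{u_a},\qquad p_{va}=w_{va}e^{u_a}/Z_v .
\end{equation}

We use the Kac-Rice formula~\cite{azais}. For a smooth nondegenerate Gaussian map with
almost surely regular zeros, it states that the mean density of zeros is the probability
density of the map at $0$ times the conditional mean of its absolute Jacobian. Since
Eqs.~(\ref{constraint}) have exactly one solution, this is the probability density of that
solution.

Take the $\ln\phi_a$ as coordinates. The left side of Eq.~(\ref{constraint}) has density
$1/(\pi Z_v)$ at $0$. Conditioned on its vanishing, its gradient is a centered Gaussian
vector with covariance $Z_v\mathbf K_v$, where
$(\mathbf K_v)_{ab}=p_{va}\delta_{ab}-p_{va}p_{vb}$. The factors $Z_v$ cancel, and
integration over the phases cancels the factors $\pi$. The density of $u$ is therefore
$\langle|\det\mathbf J|^2\rangle$. The rows of $\mathbf J$ are independent, $c_v$ of them
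have covariance $\mathbf K_v$, and the column of the fixed amplitude is deleted.

The exterior product of $c$ rows of covariance $\mathbf K$ has covariance
$c!\wedge^c\mathbf K$. Write
$\mathbf K=\mathbf P^{1/2}(1-\bm\pi\bm\pi^{\mathsf T})\mathbf P^{1/2}$, with
$\mathbf P=\mathrm{diag}(p_a)$ and the unit vector $\bm\pi=(\sqrt{p_a})$. The $c$th
exterior power of the projector in the middle is $\iota\iota^{\mathsf T}$, where $\iota$
contracts a $(c+1)$-vector with $\bm\pi$. Inserting the coordinate basis $\bm e_a$ gives
\begin{equation}
\wedge^c\mathbf K=\sum_{A=\{a_0,\dots,a_c\}}\Big(\prod_{a\in A}p_a\Big)
\Omega_A\Omega_A^{\mathsf T},\qquad
\Omega_A=(\bm e_{a_1}-\bm e_{a_0})\wedge\dots\wedge(\bm e_{a_c}-\bm e_{a_0}).
\end{equation}
Thus $\langle|\det\mathbf J|^2\rangle$ is a sum over choices of a set $A_v$ of $c_v+1$
modes at each vertex. Each choice contributes the squared determinant of a reduced
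incidence matrix. This equals $1$ if the differences $\bm e_{a_i}-\bm e_{a_0}$ connect all
modes, and $0$ otherwise.

Connectedness means that every mode lies in some $A_v$, and that the modes lying in two of
the sets connect all vertices. By counting, there is one such mode fewer than there are
vertices. They therefore form a spanning tree $\mathcal T$ of $G$. Summing over these
choices only, the density of $u$ is
\begin{equation}
\sum_{(A_v)}\ \prod_v\Big(c_v!\prod_{a\in A_v}p_{va}\Big).
\label{density}
\end{equation}
We regard each term as the joint density of $u$ and $(A_v)$.

We call a mode of the link $e$ {\em full} if it lies only in $A_{e^+}$, {\em empty} if it
lies only in $A_{e^-}$, and {\em marginal} if it lies in both. Let $\nu_e$ be the number
of full modes of $e$, plus $\frac12$ if $e\in\mathcal T$, and let $\deg v$ denote the
degree of $v$ in $\mathcal T$. Then
$|A_v|=\sum_{\rm in}\nu_e+\sum_{\rm out}(d-\nu_e)+\frac12\deg v$, so the condition
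$|A_v|=c_v+1$ reads
\begin{equation}
\nabla^*\nu=1-\tfrac12\deg-\,n\,\delta_{v_-}+(n-1)\,\delta_{v_+}.
\label{balance}
\end{equation}

\section{Surface growth picture}
\label{sec_surf}

\subsection{Directed lines}
\label{sec_lines}
We introduce a height $H_v$ at each vertex through the identity
\begin{equation}
c_v!\,Z_v^{-c_v-1}=2\Lambda\int dH_v\,
\exp\!\big[2\Lambda(c_v+1)H_v-Z_ve^{2\Lambda H_v}\big].
\label{aux}
\end{equation}
In other words, $Z_ve^{2\Lambda H_v}$ is an independent gamma variable of shape $c_v+1$.
With $b_{va}=w_{va}e^{u_a+2\Lambda H_v}$, a term of Eq.~(\ref{density}) becomes
$\prod_v[2\Lambda\,e^{-\sum_ab_{va}}\prod_{a\in A_v}b_{va}]$. This is invariant under
compensating uniform shifts of $u$ and $H$, so we may normalize by $H_{v_-}=0$ instead of
fixing an amplitude.

Now change variables from $u_a$ to $\Gamma_a=b_{e^-a}+b_{e^+a}$, and put
\begin{equation}
q_a=\frac{b_{e^+a}}{\Gamma_a}=\frac1{1+e^{2\Lambda(\xi_a-\nabla H_e)}} .
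\end{equation}
Given $H$ and the labels of the modes, the $\Gamma_a$ are independent gamma variables, of
shape $2$ for marginal modes and $1$ for the rest. Integrating them out leaves the density
\begin{equation}
\prod_{\rm full}q_a\prod_{\rm empty}(1-q_a)\prod_{\rm marginal}2\Lambda\,q_a(1-q_a)
\label{labels}
\end{equation}
for $H$ and the labels. The surface of the solution is
\begin{equation}
\ln\|\bm\phi(v)\|=-\Lambda H_v+\frac12\ln\sum_{a\ \mathrm{leaving}\ v}(1-q_a)\Gamma_a .
\label{surface}
\end{equation}

To interpret Eq.~(\ref{labels}), give each mode an energy
\begin{equation}
\varepsilon_a=\xi_a+\ell_a/(2\Lambda),
\end{equation}
where the $\ell_a$ are independent and logistic,
$\mathrm{Prob}(\ell_a<s)=1/(1+e^{-s})$. Then $q_a$ is the probability that
$\varepsilon_a<\nabla H_e$, and $2\Lambda q_a(1-q_a)$ is the density of $\varepsilon_a$ at
$\nabla H_e$. For given energies and heights, label the modes full, marginal, or empty
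according as $\varepsilon_a$ is below, equal to, or above $\nabla H_e$. We call $H$ an
{\em equilibrium} if the marginal modes form a spanning tree and Eq.~(\ref{balance}) holds.
The map from $H$ to its gradients on a tree has unit Jacobian. Hence Eq.~(\ref{labels}) is
the probability density that the energies admit a prescribed equilibrium.

An equilibrium is unique, by the usual optimality argument for network flows~\cite{ahuja}.
Choose a vertex $o$, and let $\theta^o$ be the flow that carries one unit toward $o$ along
every link of $\mathcal T$. It satisfies $\nabla^*\theta^o=\deg-2+2\delta_o$. Let $X^o$
consist of the full modes and of the marginal modes directed toward $o$. Its occupation
numbers are $\nu+\frac12\theta^o$, and by Eq.~(\ref{balance}) their net inflow is
\begin{equation}
\delta_o-n\,\delta_{v_-}+(n-1)\,\delta_{v_+}.
\label{sources}
\end{equation}
So $X^o$ is a set of $n$ directed lines that start at $v_-$ and share no mode. One of them
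ends at $o$ and the others end at $v_+$. Any set $Y$ of modes with inflow (\ref{sources})
has energy
\begin{equation}
\sum_{a\in Y}\varepsilon_a=\sum_{a\in Y}(\varepsilon_a-\nabla H_e)
+H_o-nH_{v_-}+(n-1)H_{v_+}.
\label{energy}
\end{equation}
The set $X^o$ minimizes the sum on the right term by term, and the minimum does not depend
on $o$. If $\mathcal E(o)$ is the ground-state energy under the constraint
(\ref{sources}), it follows that
\begin{equation}
H_o-H_{o'}=\mathcal E(o)-\mathcal E(o').
\label{ground}
\end{equation}
This proves uniqueness. Since the density (\ref{labels}) has total mass one, an
equilibrium also exists with probability one.

Equations (\ref{surface}) and (\ref{ground}) hold in distribution for all $d$, $n$, and
$\Lambda$, jointly at all cells. They resemble the use of Gumbel noise to turn sampling
into optimization~\cite{gumbel}. For $n=1$, $\mathcal E$ is the ground-state energy of a
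single directed polymer in short-range disorder, a standard model of KPZ growth.

\subsection{Stochastic equation for the surface}
\label{sec_eq}
Suppose now that $d$ is large and that $n$ lies in the bulk,
\begin{equation}
\delta\le n/N\le1-\delta ,
\label{bulk}
\end{equation}
for a fixed $\delta>0$, which may be as small as we like. The lowest modes of a link are
then full and the highest are empty. We may therefore let $j$ run over all the integers,
counting occupations and energies relative to the state in which the modes $j\le0$ are
full. The Appendix proves that this replacement is exact as $d\to\infty$. The uniqueness
argument above is unchanged.

The ordered energies of a link can be written as $j-\frac12+\eta_{e,j}-\alpha_e$, indexed
so that the occupation jumps from $j-1$ to $j$ at the $j$th one. By stationarity, all the
$\eta_{e,j}$ have the distribution of a single variable $\eta$. It has exponential tails
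and a density, which we call $\varphi_1$. Define
\begin{equation}
y=\nabla H+\alpha-\nu .
\label{defy}
\end{equation}
On a link of $\mathcal T$ with $\nu_e=j-\frac12$, equilibrium requires $\eta_{e,j}=y_e$.
On any other link, $\nabla H_e$ must lie between the energies of indices $\nu_e$ and
$\nu_e+1$, which has probability
\begin{equation}
\varphi_0(y_e)=\mathrm{Prob}(\eta<y_e+\tfrac12)-\mathrm{Prob}(\eta<y_e-\tfrac12).
\end{equation}
This is the density of $\eta+U$, with $U$ independent and uniform in
$[-\frac12,\frac12]$. For given $\beta$, an equilibrium $(\mathcal T,\nu,H)$ thus occurs
with probability
\begin{equation}
\prod_{e\in\mathcal T}\varphi_1(y_e)\prod_{e\notin\mathcal T}\varphi_0(y_e)\,dH .
\end{equation}

We next sum over $\nu$ and average over $\beta$. For each tree, the solutions $\nu$ of
Eq.~(\ref{balance}) form a coset of the lattice $\mathcal C$ of integer divergence-free
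flows. Because $G$ is planar, the boundaries of all its faces but one are a basis of
$\mathcal C$. Hence $\alpha$ is uniform modulo $\mathcal C$. The sum and the average
combine into a Lebesgue integral over $\nu-\alpha$, which runs over all real solutions of
Eq.~(\ref{balance}).

The map $(H,\nu-\alpha)\mapsto y$ is an affine bijection onto the space of all functions
on links. Its Jacobian is the index, among integer flows, of the lattice generated by
$\mathcal C$ and the integer gradients. Applying $\nabla^*$ shows that this index is the
reduced determinant of $\Delta$. By the matrix-tree theorem it is the number $\tau$ of
spanning trees. The distribution of $(\mathcal T,y)$ is therefore
\begin{equation}
\frac1\tau\prod_{e\in\mathcal T}\varphi_1(y_e)\prod_{e\notin\mathcal T}\varphi_0(y_e)\,dy .
\label{product}
\end{equation}
It has total mass one, so that again an equilibrium exists almost surely. This calculation
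is a randomized form of the decomposition of the Jacobian torus of a graph into cells
labeled by spanning trees, due to An, Baker, Kuperberg, and Shokrieh~\cite{abks}. The
average over $\beta$ plays the role of the statistical tilt symmetry of random elastic
media~\cite{schulz}.

Applying $\nabla^*$ to Eq.~(\ref{defy}), we arrive at the equation for the surface:
\begin{equation}
\Delta H=1-\tfrac12\deg+\,\nabla^*y-n\,\delta_{v_-}+(n-1)\,\delta_{v_+}.
\label{poisson}
\end{equation}
By Eq.~(\ref{product}), $\mathcal T$ is a uniform spanning tree. Given $\mathcal T$, the
$y_e$ are independent, distributed as $\eta$ on the tree and as $\eta+U$ off it.
Equation (\ref{poisson}) is elliptic in space-time, in keeping with the dependence of a
characteristic LV on both the past and the future.

\section{Spatial structure}
\label{sec_struct}

\subsection{Height correlations}
\label{sec_corr}
Regard each link as a unit resistor. On the infinite cylinder, a Fourier mode
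$k=2\pi m/L$, $m=1,\dots,L-1$, has Green function $r_k^{|t|}/(4s_k)$, where
$s_k=\sin(k/2)$ and $r_k=\cos(k/2)/(1+s_k)$. The resistance between two cells separated
by $(x,t)$ is then
\begin{equation}
R(x,t)=\frac{|t|}{2L}+\frac1L\sum_{k\neq0}\frac{1-r_k^{|t|}\cos kx}{2s_k}.
\label{resistance}
\end{equation}
It equals $\frac12$ across a link. On $G$ the modes $k\neq0$ vanish at $t=\pm T$. The
resulting corrections are exponentially small in the distance to the ends.

Let $o$ and $o'$ be cells separated by $(x,t)$, and let $f$ solve
$\Delta f=\delta_o-\delta_{o'}$ on $G$ with $f_{o'}=0$. Their resistance is
$R=f_o=\sum_e(\nabla f_e)^2$. Equation (\ref{poisson}) gives
\begin{equation}
H_o-H_{o'}=\text{const}-\tfrac12Q+\sum_e\nabla f_e\,y_e,\qquad Q=\sum_vf_v\deg v .
\label{split}
\end{equation}
The conditional mean of $y_e$ does not depend on $\mathcal T$, so the two random terms are
uncorrelated. By Kirchhoff's formula~\cite{lyons}, a link belongs to $\mathcal T$ with
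probability equal to the resistance $R_e$ across it. The variance of the last term is
therefore $\sum_e(\nabla f_e)^2[\Var\eta+(1-R_e)/12]$. As $T\to\infty$ it tends to
$\sigma^2R$, where
\begin{equation}
\sigma^2=\Var\eta+\tfrac1{24}.
\end{equation}

The moments of $Q$ follow from the matrix-tree theorem, as for individual
degrees~\cite{fita}. Give the link $uv$ the conductance $e^{\kappa(f_u+f_v)}$. The
Laplacian becomes $e^{\kappa f}(\Delta+V)e^{\kappa f}$, with the diagonal potential
$V_v=\sum_{u\sim v}[e^{\kappa(f_u-f_v)}-1]$. If $\mathcal G$ is the Green function of
$\Delta$ grounded at $o'$, then
\begin{equation}
\ln\langle e^{\kappa Q}\rangle=2\kappa\sum_vf_v+\ln\det(1+\mathcal GV).
\end{equation}
To first order $V=-\kappa\Delta f$, and $\mathcal G_{oo}=R$. The second derivative at
$\kappa=0$ is thus
\begin{equation}
\Var Q=\sum_v\mathcal G_{vv}\sum_{u\sim v}(f_u-f_v)^2-R^2 .
\end{equation}
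The inner sum equals $2f\Delta f-\Delta(f^2)$ at $v$. Moreover, summing
$R_{uv}=\mathcal G_{uu}+\mathcal G_{vv}-2\mathcal G_{uv}$ over the neighbors of a vertex
$v\ne o'$ shows that the function $v\mapsto\mathcal G_{vv}$ has Laplacian $2\mu_v$. Here
$\mu_v=1-\frac12\langle\deg v\rangle$ is the resistance curvature of
Ref.~\cite{devriendt}. Summation by parts now yields
\begin{equation}
\Var Q=R^2-2\sum_v\mu_vf_v^2 .
\end{equation}

The $\mu_v$ add up to $1$, are symmetric under time reversal, and decay exponentially away
from the ends. As $T\to\infty$ each end therefore carries weight $\frac12$. Meanwhile $f$
approaches constants $f_\pm$ exponentially fast in the future and in the past. Its $k=0$
component gives $f_+-f_-=t/(2L)$. The point reflection of the cylinder that exchanges $o$
and $o'$ gives $f_++f_-=R$. Hence
$\Var Q\to R^2-f_+^2-f_-^2=\frac12[R^2-t^2/(2L)^2]$.

Together with the Appendix, this proves our main result. {\em Fix $L$, $\Lambda$, and the
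distribution of $\zeta$, and let $d\to\infty$ with $n$ in the range (\ref{bulk}). Then
$\lambda_n$ is simple for all large $d$, and}
\begin{align}
\lambda_n&=-\Lambda\Big[\frac{n-1/2}{2L}+\langle\eta\rangle\Big]+o(1),
\label{spectrum}\\
\Var\big[h_n(x,t)-h_n(0,0)\big]&\longrightarrow
\frac{\Lambda^2}{8}\Big[R(x,t)^2-\frac{t^2}{4L^2}\Big]+\Lambda^2\sigma^2R(x,t).
\label{variance}
\end{align}
The next two subsections describe consequences of this limit.

\subsection{Structure factor}
For $k\neq0$ the structure factor is
\begin{equation}
S_n(k)=\frac1L\Big\langle\Big|\sum_xe^{ikx}h_n(x,t)\Big|^2\Big\rangle
=-\frac12\sum_x\cos(kx)\Var[h_n(x,0)-h_n(0,0)] .
\end{equation}
The Fourier transform of $R(x,0)$ is $-1/(2s_k)$ for $k\ne0$, and
$\sum_{k'\neq0}1/(2s_{k'})$ for $k=0$. That of $R^2$ is a convolution, which is summed by
means of $\sin(a+b)/(\sin a\sin b)=\cot a+\cot b$. For $k=2\pi m/L$ we find
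\begin{equation}
S_n(k)=\frac{\Lambda^2}{4s_k}\Bigg[\sigma^2+\frac1{8L}\Bigg(\sum_{j=1}^{L-1}
\csc\frac{\pi j}L-2\sum_{j=1}^{m-1}\cot\frac{\pi j}L-\cot\frac{\pi m}L\Bigg)\Bigg].
\label{finiteL}
\end{equation}

Let $m\le L/2$, and let $\gamma_E$ be Euler's constant. Subtracting the poles and using
the trapezoidal rule, the cosecant sum is $(2L/\pi)[\ln(2L/\pi)+\gamma_E+O(L^{-2})]$. The
cotangent terms subtract $(2L/\pi)[\ln(Ls_k/\pi)+\gamma_E+O(m^{-2})]$. This gives
Eq.~(\ref{main}), with an error $O(m^{-2})$ inside the bracket. At long wavelengths, down
to $k=2\pi/L$, the structure factor and the squared width are
\begin{equation}
S_n(k)\simeq\frac{\Lambda^2}{8\pi}\,\frac{\ln(1/k)}{k},\qquad
W^2=\frac1L\sum_{k\ne0}S_n(k)\simeq\frac{\Lambda^2}{16\pi^2}\ln^2L .
\end{equation}
So $\gamma=1$ and the roughness exponent vanishes. By Eq.~(\ref{spectrum}),
$2L(\lambda_n-\lambda_{n+1})\to\Lambda$. The amplitude of the logarithm is thus fixed by
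the slope of the Lyapunov spectrum, whatever the distribution of $\zeta$.

On a doubly logarithmic plot, Eq.~(\ref{main}) has at small $k$ the local slope
\begin{equation}
\gamma_{\rm eff}(k)=-\frac{d\ln S_n}{d\ln k}\simeq1+\frac1{\ln(4/k)+4\pi\sigma^2}.
\end{equation}
For $\zeta=0$ and large $\Lambda$ we have $\sigma^2\to1/24$. Then
$\gamma_{\rm eff}\approx1.24$ at $k=0.1$ and $\gamma_{\rm eff}\approx1.15$ at $k=0.01$.
This is roughly the range of wavenumbers available for the fits in
Refs.~\cite{szendro07,pazo08}. The value of $\gamma_{\rm eff}$ is not universal, and it
approaches $1$ very slowly.

\subsection{Dynamic scaling}
For $L\to\infty$, $R$ is the resistance of the square lattice, which at large distances is
$(2\pi)^{-1}\ln(4x^2+t^2)+\text{const}+o(1)$~\cite{cserti}. The variance (\ref{variance})
then depends on space and time only through $4x^2+t^2$. This gives $z=1$, the value
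observed in Ref.~\cite{szendro07}.

At fixed $L$ and long times, the right side of Eq.~(\ref{variance}) grows as $Dt$, with
\begin{equation}
D=\frac{\Lambda^2}{2L}\Bigg(\sigma^2+\frac1{8L}\sum_{j=1}^{L-1}\csc\frac{\pi j}L\Bigg)
\simeq\frac{\Lambda^2}{8\pi}\,\frac{\ln L}{L}.
\end{equation}
This diffusion coefficient of the finite-time LE decays more slowly than $1/L$, as in
Refs.~\cite{kuptsov11,pazo13}, but only by a logarithm.

\subsection{A bound for general couplings}
The inequality $\gamma\ge1$ needs neither large $d$ nor Gaussian couplings, as an argument
of Mermin-Wagner type~\cite{mermin} shows. Take any stationary, homogeneous dynamics on
our lattice, real or complex, for which $\lambda_n$ is simple. Suppose that each link
carries an additional multiplier $e^{\rho_e}$. The $\rho_e$ are independent of each other
and of the rest, and have a common density with finite Fisher information $I$.

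If $f$ has finite support, the shift $\rho\to\rho+\kappa\nabla f$ changes $h_n$ exactly
into $h_n+\kappa f$. For $\sum_v\psi_v=0$, the Cram\'er-Rao inequality then gives
\begin{equation}
\Var\sum_v\psi_vh_n(v)\ge\frac{(\sum_v\psi_vf_v)^2}{I\sum_e(\nabla f_e)^2}.
\end{equation}
We take $\psi=\cos kx$ and $\psi=\sin kx$ at $t=0$, let $f$ approach $\Delta^{-1}\psi$,
and add the two bounds. The result is $S_n(k)\ge1/(4Is_k)$ for all $d$ and $L$.

\section{Discussion}
Equation (\ref{poisson}) separates two sources of roughness. The divergence of the link
noise produces a pure $1/k$ spectrum. The fluctuating degrees of the tree add the term
$R^2$ in Eq.~(\ref{variance}), and with it the logarithm.

The exact results concern the model (\ref{model}). The Gaussian couplings are needed for
the mapping onto lines. The plaquette noise and the limit $d\to\infty$, taken before
$L\to\infty$, are needed for Eq.~(\ref{poisson}). We have not proved the same law for the
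three systems of Ref.~\cite{pazo08}, nor have we treated backward LVs or the $k^{-2}$
regime at the edge of the spectrum. If the proposed universality extends to our model,
however, the common value of $\gamma$ must be $1$. We conjecture that this is the case. It
can be tested by plotting $kS_n(k)$ against $\ln k$, which should give a straight line at
small $k$.

In summary, we have found a stochastic equation for the surfaces of bulk characteristic
LVs in a lattice model of STC, and have obtained their space-time correlations exactly.
The solution confirms $z=1$ and gives a structure factor $k^{-1}\ln(1/k)$ in place of an
anomalous power law.

\section*{APPENDIX: THE LIMIT OF MANY COMPONENTS}
Here we justify the passage to infinite ladders, uniformly in $T$. We write $H$ for the
equilibrium with $d$ modes per link and $H^\infty$ for that of Sec.~\ref{sec_eq}, built
with the same energies for $1\le j\le d$. The labels and the sets $X^o$ refer to
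$H^\infty$. Constants do not depend on $d$, $n$, or $T$. An event is {\em typical} if its
complement has probability smaller than any power of $1/d$.

Let $o$ and $o'$ have a fixed separation and lie at least $2d^3$ layers from the ends. We
first show that typically
\begin{equation}
H_o-H_{o'}=H^\infty_o-H^\infty_{o'} .
\label{same}
\end{equation}

{\em Rerouting.} A cell can redistribute its lines between two adjacent links in any way
that respects their capacity. By a bubble sort, any set of modes in a layer can be packed
into the first links in a number of steps that depends only on $L$. Unpacking, we can
continue it to any other set of the same size. Rerouting a ground state near $o$ and $o'$
shows that $|\mathcal E(o)-\mathcal E(o')|$ is at most the sum of $|\varepsilon_a|$ over a
bounded number of layers. Thus $H_o-H_{o'}$ is $O(d^2)$ in every $L^p$ norm. This bound
also holds near the ends.

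{\em The ends of the ladders are not reached.} The right side of Eq.~(\ref{poisson})
equals $(n-1)(\delta_{v_+}-\delta_{v_-})+\nabla^*(y-\frac12\theta^{v_-})$. For the two
ends of a link, the function $f$ of Sec.~\ref{sec_corr} has $\sum_e|\nabla f_e|$ bounded.
Hence all moments of $\nabla H^\infty_e-n/(2L)$ are bounded. Typically, on all links within
$2d^3$ layers of $o$ and for all $j$,
\begin{equation}
|\nabla H_e^\infty-n/(2L)|\le\sqrt d,\qquad |\varepsilon_{e,j}-j|\le\sqrt d+\sqrt{|j|}.
\label{window}
\end{equation}
By Eq.~(\ref{bulk}), the modes $j\le0$ are then full and the modes $j>d$ are empty. In
this window $X^o$ and $X^{o'}$ are configurations of the finite model. Moreover, the
{\em slack} $|\varepsilon_a-\nabla H^\infty_e|$ is at most $2d$ for $1\le j\le d$.

{\em Necks.} Call a layer a {\em neck} if it has exactly one marginal mode and all its
other slacks exceed a small constant $s_0$. Consider a slab of three layers. Given
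$\mathcal T$ outside it, there are at most $2^{6L}$ completions, all equally likely. At
least one has a single link in the middle layer. Indeed, the links of a layer connect all
the cells of its two rows. The first and third layers can therefore complete the past and
future forests to two trees, which one middle link joins.

Given $\mathcal T$, $H^\infty$, $\nu$, and $\beta$, the ladders of different links are
independent. By stationarity, the distribution of the set of slacks on $e$ depends only on
$y_e$ and on whether $e\in\mathcal T$. By Eq.~(\ref{product}), given $\mathcal T$ alone
these sets are independent, each with one of two fixed distributions. For small $s_0$, the
necks in disjoint slabs thus dominate independent trials with a fixed positive probability
of success. Typically there are at least $cd^3$ necks, with $c>0$, among the $d^3$ layers
on each side of $o$ and $o'$.

{\em Agreement of ground states.} Define the {\em excess} of a configuration as the total
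slack of the full modes that it omits and the empty modes that it uses. By
Eq.~(\ref{energy}), a change that preserves the inflow alters the energy and the excess by
the same amount.

Let $Y^o$ be a ground state of the finite model. We can replace it by $X^o$, which has no
excess, within $d^3$ layers of $o$, and reroute at both borders at a cost $O(d^2)$. So the
excess of $Y^o$ in this region is $O(d^2)$. At a neck, $Y^o$ and $X^o$ have the same
number of modes, so that they either coincide or $Y^o$ has excess at least $s_0$. They
therefore differ at only $O(d^2)$ necks, and the same holds for $o'$.

Consequently there are two necks, one before and one after both cells, at which
$Y^o=X^o=X^{o'}=Y^{o'}$. Outside them, $Y^o$ and $Y^{o'}$ solve the same minimization
problem and have equal energies. Between them both have zero excess, since they could be
replaced by $X^o$ and $X^{o'}$. Equations (\ref{energy}) and (\ref{ground}) now give
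Eq.~(\ref{same}).

{\em The norm of a cell.} Apply Eq.~(\ref{same}) to the two links leaving $o$. By
Eq.~(\ref{window}), $1-q_a$ is typically within $e^{-\Lambda\sqrt d}$ of $0$ for
$j<n/(2L)-2\sqrt d$, and of $1$ for $j>n/(2L)+2\sqrt d$. By the law of large numbers, the
sum in Eq.~(\ref{surface}) divided by $2d-n/L$ tends to $1$. The logarithm of this ratio
tends to $0$ in every $L^p$ norm. Indeed, on the typical event the sum lies between
constant multiples of two sums of order $d$ exponential variables. The exceptional event
is negligible by the rerouting bound. It follows that
\begin{equation}
\ln\frac{\|\bm\phi(o)\|}{\|\bm\phi(o')\|}+\Lambda\,(H^\infty_o-H^\infty_{o'})
\longrightarrow0
\label{close}
\end{equation}
in every $L^p$ norm as $d\to\infty$, uniformly in $T$.

{\em Lyapunov exponents.} Let $\Sigma_1\ge\dots\ge\Sigma_N$ be the singular values of the
propagator from $v_-$ to $v_+$. The boundary conditions are unitarily invariant. In the
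singular bases, the boundary value problem is therefore that of Sec.~\ref{sec_amp} on a
graph with two vertices, joined by $N$ modes with multipliers $\Sigma_i$. There
$H_{v_+}-H_{v_-}$ is the $n$th smallest energy. It differs from
$-\Lambda^{-1}\ln\Sigma_n$ by at most $\max_i|\ell_i|/(2\Lambda)$.

The ratio $Z_{v_+}/Z_{v_-}$ is the same on both graphs. By Eq.~(\ref{aux}), so is the mean
of $H_{v_+}-H_{v_-}$. Hence, on $G$,
\begin{equation}
\lambda_n=\lim_{T\to\infty}\frac{\langle\ln\Sigma_n\rangle}{2T}
=-\Lambda\lim_{T\to\infty}\frac{\langle H_{v_+}-H_{v_-}\rangle}{2T}.
\end{equation}
We add the gradients along a directed path. The $O(d^3)$ links near the ends do not affect
the limit. On the others, Eq.~(\ref{same}) and the rerouting bound let us replace
$\langle\nabla H_e\rangle$ by $\langle\nabla H_e^\infty\rangle$, with an error that
vanishes as $d\to\infty$. Far from the ends, pairing Eq.~(\ref{poisson}) with $f$ gives
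\begin{equation}
\langle\nabla H^\infty_e\rangle\to\tfrac12(f_++f_-)+2L\langle\eta\rangle(f_+-f_-)
-nf_-+(n-1)f_+=\frac{n-1/2}{2L}+\langle\eta\rangle .
\end{equation}
This proves Eq.~(\ref{spectrum}). Applied also to $n\pm1$, it shows that $\lambda_n$ is
simple for large $d$.

Finally, fix such a $d$ and let $T\to\infty$. The first term of Eq.~(\ref{close})
converges in probability to $h_n(o)-h_n(o')$. Its fourth moment is bounded, so its
variance converges as well. The limit of the variance of $H_o^\infty-H_{o'}^\infty$ was
found in Sec.~\ref{sec_corr}. Letting $d\to\infty$ proves Eq.~(\ref{variance}).

\end{document}
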